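\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathscr{C}}
\newcommand{\DCat}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\seq}{\subseteq}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\blank}{\mathord{-}}

\title{A Direct Proof of the\\ Generalized Eilenberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

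\begin{document}
\maketitle
\pagestyle{plain}
\thispagestyle{plain}

\begin{abstract}
The generalized Eilenberg theorem of Ad\'amek, Myers, Urbat and Milius
matches varieties of languages in a category $\Cat$ with pseudovarieties of
monoids in a category $\DCat$, where the finite objects of $\Cat$ and $\DCat$
are dual. We give a short, self-contained proof. The duality serves only to
establish a Stone--Weierstrass property of finite algebras, after which the
classical argument by recognition and syntactic monoids works uniformly. No
local variety theorem, equational theory, profinite object or completion is
needed. Ordered algebras and arbitrary finite output sets are covered.
\end{abstract}

\section{Introduction}

Regular languages can be classified by the finite monoids that recognize
them. The framework for doing so is Eilenberg's theorem \cite{E}, which pairs
\emph{pseudovarieties of monoids} with \emph{varieties of languages}. The
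latter are defined by closure under
\begin{itemize}
\item[(a)] the boolean operations,
\item[(b)] left and right derivatives, and
\item[(c)] preimages along morphisms of free monoids.
\end{itemize}
Other operations in (a) call for other algebras: Pin \cite{Pin} uses ordered
monoids, Pol\'ak \cite{Pol} idempotent semirings, and Reutenauer \cite{Reu}
algebras over a field. Ad\'amek, Myers, Urbat and Milius \cite{AMUM} found
the common source of these results. They take the operations in (a) from a
variety $\Cat$ and form monoids in a second variety $\DCat$, whose finite
algebras are dual to those of $\Cat$. Under Assumptions~\ref{A:basic} below
they prove the

\medskip
\noindent\textbf{Generalized Eilenberg Theorem.} Varieties of languages in
$\Cat$ and pseudovarieties of $\DCat$-monoids form isomorphic lattices.
\medskip

Their proof starts from the local variety theorem of \cite{GET1} and
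describes preimages coalgebraically. It then establishes a correspondence for
object-finite varieties, restricts it to simple varieties, and passes to free
cpo-completions. We show that all of these stages can be omitted.

The classical proof depends on (a) through one fact: if some subsets of a
finite set separate its points, then every subset is a boolean combination of
them. This fact has a counterpart in the general setting. The morphisms from
a finite algebra $A$ of $\DCat$ into the output algebra form an algebra $PA$
of $\Cat$, and
\[ \textbf{no proper subalgebra of $PA$ separates $A$.} \]
Indeed, the inclusion of a subalgebra dualizes to a surjection out of $A$,
and separation makes this surjection an isomorphism. With this in hand, we
send a pseudovariety to the languages it recognizes, and a variety $V$ to the
finite $\DCat$-monoids that recognize only languages of $V$. The two maps are
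easily seen to be inverse. We never dualize an automaton or a monoid
structure, so the word reversals of \cite{AMUM} do not arise either.

\medskip
\noindent\emph{Related Work.}
Several proofs have followed \cite{AMUM} (see \cite{TOCL} for its journal
version). Chen and Urbat \cite{CU} identify varieties and pseudovarieties
with global sections of isomorphic opfibrations, taking the local theorem of
\cite{GET1} and a preimage lemma of \cite{AMUM} as input. Urbat, Ad\'amek,
Chen and Milius \cite{UACM} derive the theorem from a more general one for
monads, by means of profinite monads, unary presentations and a Reiterman
theorem. Salamanca \cite{Sal} obtains Eilenberg-type correspondences without
topology, by proving a Birkhoff theorem for finite algebras and dualizing
pseudoequational theories to coalgebras for a comonad. All three pass through
an intermediate notion, such as a local pseudovariety or a theory, which the
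present proof does not need.

The outline of Section~\ref{S:GET} is Eilenberg's \cite{E}. Our four steps
are arranged as in Boja\'nczyk's proof for monads on sets
\cite[Theorem~4.26]{Boj}, where the operations are boolean. Syntactic
$\DCat$-monoids are due to Ad\'amek, Milius and Urbat \cite{AMU}, who also
relate them by duality to local varieties; Lemma~\ref{L:syn} is a version of
their construction. Lemma~\ref{L:dual} is the standard representation of a
duality by a dualizing object \cite{PT}, used in this context in \cite{CU}.
Separation properties like Lemma~\ref{L:SW} are familiar in duality theory
\cite{CD,Hof}. The descriptions of free $\DCat$-monoids and of the rational
fixpoint in Section~\ref{S:prelim} come from \cite{GET1}. Our contribution is
the observation that Lemma~\ref{L:SW} suffices to run the classical argument
in the full generality of \cite{AMUM}. All the results just named that we use
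are proved below.

\section{Predual Categories, Monoids and Languages}\label{S:prelim}

This section recalls the notions of \cite{AMUM} that occur in the statement
of the theorem, and puts them in elementary form.

\subsection{Predual categories}

Signatures are finitary, and algebras may be empty. An ordered algebra is a
poset with monotone operations. Morphisms of ordered algebras are monotone,
and their varieties are defined by inequalities. We give unordered algebras
the discrete order, so that one argument covers both cases: \emph{in the
unordered case, read $\le$ as $=$}. Subalgebras carry the inherited order,
and quotients are given by surjective morphisms. Every morphism factorizes
through its image, and a surjective order-reflecting morphism is an
isomorphism. We also use the \emph{homomorphism theorem}: if $h$ and $e$ are
morphisms with the same domain, $h$ is surjective, and $h(x)\le h(y)$ implies
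$e(x)\le e(y)$, then $e=g\cdot h$ for a morphism $g$.

A variety is \emph{locally finite} if its finitely generated algebras are
finite. The subscript $f$ denotes the full subcategory of finite algebras,
and $|A|$ is the underlying set of $A$.

\begin{assumptions}\label{A:basic}
Throughout, $\Cat$ is a locally finite variety of algebras and $\DCat$ is a
locally finite variety of algebras or of ordered algebras, such that:
\begin{itemize}
\item[(i)] $\Cat$ and $\DCat$ are \emph{predual}, that is, an equivalence
$\widehat{(\blank)}:\Cat_f^{op}\to\DCat_f$ is given;
\item[(ii)] every epimorphism of $\DCat$ is surjective;
\item[(iii)] $\DCat$ is \emph{entropic}, that is, the morphisms $A\to B$
always form a subalgebra $[A,B]$ of $B^{|A|}$.
\end{itemize}
\end{assumptions}

\begin{notation}\label{N:O}
Let $\one_\Cat$ and $\one_\DCat$ be the free algebras on one generator. We
regard elements of algebras as morphisms out of $\one_\Cat$ or $\one_\DCat$.
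Put $O_\DCat=\widehat{\one_\Cat}$, choose $O_\Cat$ in $\Cat_f$ with an
isomorphism $\widehat{O_\Cat}\cong\one_\DCat$, and treat this isomorphism as
an identity. As in \cite{AMUM}, an element $c:\one_\Cat\to O_\Cat$ is
identified with the element $\widehat c:\one_\DCat\to O_\DCat$. Thus $O_\Cat$
and $O_\DCat$ have the same finite underlying set $O$.
\end{notation}

The main theorem of \cite{AMUM} assumes in addition that $O=\{0,1\}$. We
shall not need this.

\subsection{$\DCat$-Monoids}

\begin{definition}
A \emph{$\DCat$-monoid} is an algebra $M$ of $\DCat$ with a monoid structure
whose translations $x\bullet\blank$ and $\blank\bullet x$ are morphisms of
$\DCat$. \emph{Morphisms} of $\DCat$-monoids are morphisms of $\DCat$ that
preserve multiplication and unit. A \emph{pseudovariety} is a class of finite
$\DCat$-monoids closed under quotients, submonoids and finite products,
including the empty product.
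\end{definition}

The $\DCat$-monoids form a variety of (ordered) algebras, so the facts
recalled above apply to them. Write $\Psi X$ for the free algebra of $\DCat$
on a set $X$. It is generated by $X$ and all operations are monotone. Hence
any two morphisms $f,g:\Psi X\to A$ satisfy
\begin{equation}\label{eq:ext}
f\le g \text{ on } X \quad\Longrightarrow\quad f\le g \text{ on } \Psi X,
\end{equation}
and likewise for equality. The letters $\Sigma$ and $\Delta$ denote finite
alphabets, and $\Psi\Sigma^*$ means $\Psi(\Sigma^*)$.

\begin{proposition}\label{P:free}
Concatenation of words extends to a multiplication that makes $\Psi\Sigma^*$
the free $\DCat$-monoid on $\Sigma$.
\end{proposition}

\begin{proof}
For a word $u$ let $l(u)$ be the endomorphism of $\Psi\Sigma^*$ extending
$w\mapsto uw$. By Assumption~\ref{A:basic}(iii), $l$ extends to a morphism
$\Psi\Sigma^*\to[\Psi\Sigma^*,\Psi\Sigma^*]$, and $x\bullet y=l(x)(y)$ is a
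morphism in each variable. The monoid laws hold on words, hence everywhere by
\eqref{eq:ext}, applied to one variable at a time. A map from $\Sigma$ to a
$\DCat$-monoid $M$ extends uniquely to a monoid morphism on $\Sigma^*$, and
then to a morphism $\Psi\Sigma^*\to M$ of $\DCat$. The latter preserves
products of words, hence all products by \eqref{eq:ext}.
\end{proof}

\begin{remark}\label{R:lift}
Consequently every finite $\DCat$-monoid $M$ is a quotient of some
$\Psi\Sigma^*$: take $\Sigma=|M|$. Moreover, if $e:N\epito M$ is a surjective
$\DCat$-monoid morphism, then every $\DCat$-monoid morphism
$h:\Psi\Delta^*\to M$ has the form $e\cdot f$: choose $f(a)\in e^{-1}(h(a))$
for $a\in\Delta$.
\end{remark}

\subsection{Languages}

A \emph{language} over $\Sigma$ is a function $L:\Sigma^*\to O$. We view it
both as an element of the algebra $O_\Cat^{\Sigma^*}$ of $\Cat$ and as a
morphism $L:\Psi\Sigma^*\to O_\DCat$ of $\DCat$. Its \emph{derivatives} are
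the languages $u^{-1}Lv^{-1}:w\mapsto L(uwv)$ for $u,v\in\Sigma^*$; they are
\emph{left} derivatives if $v$ is empty and \emph{right} derivatives if $u$
is empty. As morphisms they are given by
\begin{equation}\label{eq:der}
(u^{-1}Lv^{-1})(x)=L(u\bullet x\bullet v)\qquad(x\in\Psi\Sigma^*),
\end{equation}
because both sides agree on words.

Let $\Reg\,\Sigma$ be the set of \emph{regular} languages, those computed by
finite deterministic automata with outputs in $O$. A language with finitely
many left derivatives is regular, since these are the states of an automaton
for it. Conversely, a regular language $L$ has finitely many derivatives: in
an automaton for $L$, the state reached on $u$ and the transition map of $v$
determine $u^{-1}Lv^{-1}$.

\begin{definition}\label{D:var}
A \emph{variety of languages in $\Cat$} assigns to each $\Sigma$ a set
$V\Sigma\seq\Reg\,\Sigma$ such that
\begin{itemize}
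\item[(a)] $V\Sigma$ is a subalgebra of $O_\Cat^{\Sigma^*}$,
\item[(b)] $V\Sigma$ is closed under derivatives, and
\item[(c)] $L\cdot f\in V\Delta$ for all $L\in V\Sigma$ and all
$\DCat$-monoid morphisms $f:\Psi\Delta^*\to\Psi\Sigma^*$.
\end{itemize}
\end{definition}

Varieties of languages and pseudovarieties are both closed under
intersection, so they form complete lattices under inclusion.

\begin{remark}\label{R:rho}
Definition~\ref{D:var} is phrased coalgebraically in \cite{AMUM}. We check
that the two versions agree; coalgebras play no further role. A coalgebra for
$T_\Sigma=O_\Cat\times(\blank)^\Sigma$ is an algebra $Q$ of $\Cat$ with
morphisms $\gamma_\out:Q\to O_\Cat$ and $\gamma_a:Q\to Q$ for $a\in\Sigma$.
It is \emph{locally finite} if each state lies in a finite subcoalgebra. The
terminal such coalgebra is the \emph{rational fixpoint} $\varrho T_\Sigma$.

Now $O_\Cat^{\Sigma^*}$ is a coalgebra under $L\mapsto L(\varepsilon)$ and
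$L\mapsto a^{-1}L$. The left derivatives of finitely many regular languages
generate a finite subalgebra. It is closed under left derivatives, so it is a
subcoalgebra and consists of regular languages. Hence $\Reg\,\Sigma$ is a
subalgebra and a locally finite coalgebra. By induction on words, the only
homomorphism from a coalgebra $Q$ to $O_\Cat^{\Sigma^*}$ sends $q$ to the
language
\[ a_1\cdots a_n\mapsto
   \gamma_\out\cdot\gamma_{a_n}\cdots\gamma_{a_1}(q), \]
which is regular if $Q$ is locally finite. Thus
$\varrho T_\Sigma=\Reg\,\Sigma$.

In \cite{AMUM} a variety is a family of subcoalgebras
$V\Sigma\seq\varrho T_\Sigma$ that is closed under right derivatives,
satisfies (c), and forms a subfunctor of $\Sigma\mapsto\varrho T_\Sigma$. The
first two requirements amount to (a) and (b). The functor acts on
$h:\Delta\to\Sigma$ by $L\mapsto L\cdot\Psi h^*$, so the last requirement is
a special case of (c).
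\end{remark}

\section{Separation and Language Recognition}\label{S:sep}

In this section we extract from the duality the two lemmas that we need, and
then describe recognition by finite $\DCat$-monoids.

\begin{notation}
For $A$ in $\DCat_f$ let $PA$ be the set of morphisms $A\to O_\DCat$. For
$f:A\to B$ in $\DCat_f$ define $Pf:PB\to PA$ by $p\mapsto p\cdot f$. A set
$S\seq PA$ \emph{separates} $A$ if $x\le y$ holds whenever $p(x)\le p(y)$ for
all $p\in S$.
\end{notation}

\begin{lemma}\label{L:dual}
Each $PA$ is a subalgebra of $O_\Cat^{|A|}$, and $P:\DCat_f^{op}\to\Cat_f$ is
an equivalence.
\end{lemma}

\begin{proof}
For $Q$ in $\Cat_f$, the duality gives a bijection $q\mapsto\widehat q$ from
the elements $q:\one_\Cat\to Q$ to $P\widehat Q$. It is natural, because
$\widehat{g\cdot q}=\widehat q\cdot\widehat g$. Every element
$x:\one_\DCat\to\widehat Q$ equals $\widehat g$ for some $g:Q\to O_\Cat$, and
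then $\widehat q(x)=\widehat{g\cdot q}=g(q)$ by Notation~\ref{N:O}. So
$q\mapsto\widehat q(x)$ is a morphism of $\Cat$ for each $x$. Therefore
$P\widehat Q$ is a subalgebra of $O_\Cat^{|\widehat Q|}$, naturally
isomorphic to $Q$. Both claims follow, since $\widehat{(\blank)}$ is an
equivalence.
\end{proof}

\begin{lemma}[Stone--Weierstrass property]\label{L:SW}
Let $A$ be a finite algebra of $\DCat$.

\emph{(a)} $PA$ separates $A$.

\emph{(b)} If a subalgebra $S$ of $PA$ separates $A$, then $S=PA$.
\end{lemma}

\begin{proof}
(a) Let $e:A\epito B$ be the morphism
$\langle p\rangle_{p\in PA}:A\to O_\DCat^{PA}$, corestricted to its image.
Then $Pe$ is injective because $e$ is surjective, and surjective because
every $p\in PA$ factorizes through $e$. So $Pe$ is an isomorphism. By
Lemma~\ref{L:dual} so is $e$, and in particular $e$ reflects the order.

(b) By Lemma~\ref{L:dual} there is $e:A\to B$ in $\DCat_f$ such that $Pe$ is
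injective with image $S$. Then $e$ is an epimorphism in $\DCat_f$. It is one
in $\DCat$ as well, since any two parallel morphisms out of $B$ land in a
common finite subalgebra. By Assumption~\ref{A:basic}(ii), $e$ is surjective.
All members of $S$ factorize through $e$ and $S$ separates $A$, so $e$
reflects the order. Hence $e$ is an isomorphism, and $S=PA$.
\end{proof}

\begin{example}
For sets, (b) is the fact about boolean combinations quoted in the
Introduction. For posets, it says that a family of up-sets which determines
the order generates the lattice of all up-sets. For vector spaces, it says
that linear forms with no common nonzero root span the dual space.
\end{example}

\begin{definition}
Let $h:\Psi\Sigma^*\to M$ be a $\DCat$-monoid morphism with $M$ finite. The
set of languages \emph{recognized} by $h$ is
\[ \Rec(h)=\{\,p\cdot h : p\in PM\,\}. \]
\end{definition}

\begin{remark}\label{R:rec}
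Operations in $PM$ and in $O_\Cat^{\Sigma^*}$ are pointwise, so
$p\mapsto p\cdot h$ is a morphism $PM\to O_\Cat^{\Sigma^*}$ of $\Cat$. Its
image $\Rec(h)$ is thus a finite subalgebra. It is closed under derivatives,
because $u^{-1}(p\cdot h)v^{-1}=p'\cdot h$ for the morphism
$p'=p(h(u)\bullet\blank\bullet h(v))$. Being finite, it therefore consists of
regular languages. Clearly $\Rec(g\cdot h)\seq\Rec(h)$ for every morphism
$g:M\to N$ of finite $\DCat$-monoids.
\end{remark}

\begin{lemma}[Syntactic monoid]\label{L:syn}
Let $F$ be the finite set of derivatives of $L\in\Reg\,\Sigma$, and let
$e:\Psi\Sigma^*\epito M$ be the morphism
$\langle K\rangle_{K\in F}:\Psi\Sigma^*\to O_\DCat^F$, corestricted to its
image. Then $M$ has a $\DCat$-monoid structure for which $e$ is a
$\DCat$-monoid morphism.
\end{lemma}

\begin{proof}
Suppose $e(x)\le e(y)$, that is, $K(x)\le K(y)$ for all $K\in F$. As $F$ is
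closed under derivatives, \eqref{eq:der} gives
\[ e(u\bullet x\bullet v)\le e(u\bullet y\bullet v) \]
for all words $u,v$. Applying \eqref{eq:ext} first to $u$ and then to $v$, we
get this inequality for all $u,v\in\Psi\Sigma^*$. Hence
$e(x)\bullet e(z):=e(x\bullet z)$ is a well-defined monotone multiplication
on $M$. The remaining axioms of a $\DCat$-monoid are equations, and $M$
inherits them along the surjection $e$.
\end{proof}

\section{Generalized Eilenberg Theorem}\label{S:GET}

We can now define the correspondence and prove the theorem.

\begin{notation}
Here $h$ ranges over $\DCat$-monoid morphisms.

(a) For a pseudovariety $W$, let $\Lang(W)\Sigma$ be the union of the sets
$\Rec(h)$ for $h:\Psi\Sigma^*\to M$ with $M\in W$.

(b) For a variety of languages $V$, let $\Mon(V)$ be the class of finite
$\DCat$-monoids $M$ such that $\Rec(h)\seq V\Sigma$ for all $\Sigma$ and all
$h:\Psi\Sigma^*\to M$.
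\end{notation}

\begin{lemma}\label{L:test}
Let $V$ be a variety of languages and $e:\Psi\Sigma^*\epito M$ a finite
quotient $\DCat$-monoid. If the set
\[ S=\{\,p\in PM : p\cdot e\in V\Sigma\,\} \]
separates $M$, then $M\in\Mon(V)$.
\end{lemma}

\begin{proof}
The set $S$ is the preimage of the subalgebra $V\Sigma$ under the morphism
$p\mapsto p\cdot e$. So it is a subalgebra, and $S=PM$ by
Lemma~\ref{L:SW}(b). By Remark~\ref{R:lift}, any $\DCat$-monoid morphism
$h:\Psi\Delta^*\to M$ has the form $e\cdot f$. Closure under preimages now
gives $p\cdot h=(p\cdot e)\cdot f\in V\Delta$ for all $p\in PM$.
\end{proof}

\begin{theorem}[Generalized Eilenberg Theorem]\label{T:Eil}
The maps $\Lang$ and $\Mon$ are mutually inverse isomorphisms between the
lattice of pseudovarieties of $\DCat$-monoids and the lattice of varieties of
languages in $\Cat$.
\end{theorem}

\begin{proof}
Both maps preserve inclusion, so it suffices to prove the following four
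claims for every pseudovariety $W$ and every variety of languages $V$.

\smallskip
(1) \emph{$\Lang(W)$ is a variety of languages.} The union defining
$\Lang(W)\Sigma$ is directed: given $h_i:\Psi\Sigma^*\to M_i$ with
$M_i\in W$ for $i=1,\ldots,n$ ($n\ge0$), the morphism
$\langle h_i\rangle$ into $\prod_i M_i\in W$ recognizes all languages that
the $h_i$ recognize. By Remark~\ref{R:rec}, $\Lang(W)\Sigma$ is therefore a
subalgebra of regular languages closed under derivatives. Closure under
preimages holds because $(p\cdot h)\cdot f\in\Rec(h\cdot f)$.

\smallskip
(2) \emph{$\Mon(V)$ is a pseudovariety.} Let $M$ be a submonoid of a finite
product of monoids $M_i\in\Mon(V)$, with projections $\pi_i:M\to M_i$. Choose
a surjection $e:\Psi\Sigma^*\epito M$ of $\DCat$-monoids. The morphisms
$q\cdot\pi_i$ with $q\in PM_i$ separate $M$ by Lemma~\ref{L:SW}(a), and
$q\cdot\pi_i\cdot e\in\Rec(\pi_i\cdot e)\seq V\Sigma$. So $M\in\Mon(V)$ by
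Lemma~\ref{L:test}. This covers submonoids and finite products.

Next let $g:M\epito N$ be a quotient of any $M\in\Mon(V)$, and choose $e$ as
before. Then $\Rec(g\cdot e)\seq\Rec(e)\seq V\Sigma$, and $PN$ separates $N$.
Lemma~\ref{L:test}, applied to $g\cdot e$, gives $N\in\Mon(V)$.

\smallskip
(3) \emph{$\Lang(\Mon(V))=V$.} The inclusion $\seq$ holds by definition.
Given $L\in V\Sigma$, take $F$ and $e:\Psi\Sigma^*\epito M\seq O_\DCat^F$
from Lemma~\ref{L:syn}. The projections $p_K:M\to O_\DCat$ for $K\in F$
separate $M$, and $p_K\cdot e=K$ lies in $V\Sigma$ because it is a derivative
of $L$. Hence $M\in\Mon(V)$ by Lemma~\ref{L:test}, and
$L=p_L\cdot e\in\Rec(e)$.

\smallskip
(4) \emph{$\Mon(\Lang(W))=W$.} The inclusion $\supseteq$ holds by definition.
Given $M\in\Mon(\Lang(W))$, choose a surjection $e:\Psi\Sigma^*\epito M$ of
$\DCat$-monoids. The finite set $\Rec(e)$ lies in the directed union
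$\Lang(W)\Sigma$, so $\Rec(e)\seq\Rec(h)$ for a single
$h:\Psi\Sigma^*\to N$ with $N\in W$. Replacing $N$ by the image of $h$, we
may assume that $h$ is surjective. If $h(x)\le h(y)$, then
$p(e(x))\le p(e(y))$ for all $p\in PM$, since $p\cdot e$ factorizes through
$h$. Thus $e(x)\le e(y)$ by Lemma~\ref{L:SW}(a). The homomorphism theorem
yields a $\DCat$-monoid morphism $g:N\to M$ with $e=g\cdot h$. It is
surjective because $e$ is, so $M\in W$.
\end{proof}

For $O=\{0,1\}$ this is the main theorem of \cite{AMUM}. The table lists the
five instances given there, with $\oplus$ denoting symmetric difference.

\begin{center}\footnotesize
\begin{tabular}{lll}
\hline
operations from $\Cat$ & $\DCat$ & $\DCat$-monoids\\
\hline
boolean & sets & monoids\\
$\cup,\cap,\emptyset,\Sigma^*$ & posets & ordered monoids\\
$\cup,\emptyset$ & semilattices with $0$ & idempotent semirings\\
$\oplus,\emptyset$ & $\mathbb{Z}_2$-vector spaces & $\mathbb{Z}_2$-algebras\\
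$\oplus,\cap,\emptyset$ & pointed sets & monoids with $0$\\
\hline
\end{tabular}
\end{center}

\section{Regular Behaviors}

For an arbitrary finite set $O$, our regular languages are called
\emph{regular behaviors} in \cite[Section~V]{AMUM}, and Definition~\ref{D:var}
describes the \emph{varieties of behaviors} introduced there. No step above
depends on the size of $O$. Theorem~\ref{T:Eil} therefore also proves the
Generalized Eilenberg Theorem for Regular Behaviors. For instance, if
$\Cat=\DCat$ is the category of vector spaces over a finite field
$\mathbf{K}$, then $O=\mathbf{K}$, and we recover Reutenauer's correspondence
\cite{Reu} between varieties of rational power series and pseudovarieties of
$\mathbf{K}$-algebras.

\section{Conclusions}

The generalized Eilenberg theorem follows from the classical argument once
boolean combinations are replaced by Lemma~\ref{L:SW}. The proof also shows
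what each hypothesis is for. Preduality makes the morphisms into $O_\DCat$ an
algebra of $\Cat$ and guarantees that they separate. Surjectivity of
epimorphisms is used once, to exclude proper separating subalgebras.
Entropicity is used once, to identify the free $\DCat$-monoids.

\begin{thebibliography}{99}

\bibitem{GET1} J.~Ad\'amek, S.~Milius, R.~S.~R. Myers, and H.~Urbat,
``Generalized Eilenberg theorem I: Local varieties of languages,'' in
\emph{Proc. FoSSaCS 2014}, LNCS 8412, pp.~366--380. arXiv:1501.02834.

\bibitem{TOCL} J.~Ad\'amek, S.~Milius, R.~S.~R. Myers, and H.~Urbat,
``Generalized Eilenberg theorem: Varieties of languages in a category,''
\emph{ACM Trans. Comput. Logic}, vol.~20, no.~1, 2019. doi:10.1145/3276771.

\bibitem{AMU} J.~Ad\'amek, S.~Milius, and H.~Urbat, ``A categorical approach
to syntactic monoids,'' \emph{Log. Methods Comput. Sci.}, vol.~14, no.~2:9,
2018. arXiv:1804.03011.

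\bibitem{AMUM} J.~Ad\'amek, R.~S.~R. Myers, H.~Urbat, and S.~Milius,
``Varieties of languages in a category,'' in \emph{Proc. LICS 2015},
pp.~414--425. arXiv:1501.05180.

\bibitem{Boj} M.~Boja\'nczyk, ``Languages recognised by finite semigroups,
and their generalisations to objects such as trees and graphs, with an
emphasis on definability in monadic second-order logic,'' 2020.
arXiv:2008.11635.

\bibitem{CU} L.-T. Chen and H.~Urbat, ``A fibrational approach to automata
theory,'' in \emph{Proc. CALCO 2015}. arXiv:1504.02692.

\bibitem{CD} D.~M. Clark and B.~A. Davey, \emph{Natural Dualities for the
Working Algebraist}. Cambridge University Press, 1998.

\bibitem{E} S.~Eilenberg, \emph{Automata, Languages, and Machines}, vol.~B.
Academic Press, 1976.

\bibitem{Hof} D.~Hofmann, ``On a generalization of the Stone--Weierstrass
theorem,'' \emph{Appl. Categ. Structures}, vol.~10, pp.~569--592, 2002.

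\bibitem{Pin} J.-\'E. Pin, ``A variety theorem without complementation,''
\emph{Russian Math. (Iz. VUZ)}, vol.~39, 1995.

\bibitem{Pol} L.~Pol\'ak, ``Syntactic semiring of a language,'' in
\emph{Proc. MFCS 2001}, LNCS 2136, pp.~611--620.

\bibitem{PT} H.-E. Porst and W.~Tholen, ``Concrete dualities,'' in
\emph{Category Theory at Work}. Heldermann, 1991, pp.~111--136.

\bibitem{Reu} C.~Reutenauer, ``S\'eries formelles et alg\`ebres
syntactiques,'' \emph{J. Algebra}, vol.~66, pp.~448--483, 1980.

\bibitem{Sal} J.~Salamanca, ``Unveiling Eilenberg-type correspondences:
Birkhoff's theorem for (finite) algebras + duality,'' 2017.
arXiv:1702.02822.

\bibitem{UACM} H.~Urbat, J.~Ad\'amek, L.-T. Chen, and S.~Milius, ``Eilenberg
theorems for free,'' in \emph{Proc. MFCS 2017}. arXiv:1602.05831.

\end{thebibliography}

\end{document}
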